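\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Singularity of the Pressure at Phase Transitions]
{Singularity of the Pressure at First-order Phase Transitions For
One-dimensional Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a topologically exact multimodal map with non-flat critical points and non-positive Schwarzian derivative, we prove that the geometric pressure has no analytic continuation through a first-order phase transition at positive inverse temperature. Either one of its derivatives is unbounded or its Taylor series diverges. We show that the growth of the derivatives matches that of the moments of the inducing time for a suitable inducing scheme, and that no scheme does better. The results cover every such unimodal map that has an absolutely continuous invariant probability measure and fails the Collet--Eckmann condition.
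\end{abstract}
\maketitle


\section{Introduction}


In this paper we describe the singularity that the pressure of a smooth one-dimensional map develops at a phase transition. Let $f$ be a topologically exact multimodal map of a compact interval $I$. The \emph{geometric pressure} of $f$ is
$$
P(t)=\sup\Bigl\{h_\mu(f)-t\int_I\log|df|\,d\mu\Bigr\},
$$
where $\mu$ ranges over the invariant Borel probability measures. A measure realizing the supremum is an \emph{equilibrium} measure for $\varphi_t=-t\log|df|$. Pesin and Senti \cite{PS1}, \cite{PS2} constructed such measures by means of inducing schemes, for $t$ near $[0,1]$ and a positive measure set of unimodal maps. The later work of Iommi and Todd \cite{IT}, Przytycki and Rivera-Letelier \cite{PRL} and Dobbs and Todd \cite{DT} gives the general picture for $t>0$: the pressure is real analytic up to a \emph{freezing point} $t_+\le\infty$ and is affine beyond it.

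Our subject is the point $t_+$ itself. A unimodal map that has an absolutely continuous invariant probability measure and is not Collet--Eckmann has $t_+=1$. Coronel and Rivera-Letelier \cite{CRL} found quadratic maps with $1<t_+<\infty$. In both cases the transition is of \emph{first order}, that is, $P$ has a corner at $t_+$.

The classical question about a first-order transition is whether the pressure of one phase continues analytically through it. Such a continuation would describe a \emph{metastable} phase, and it exists in mean field theories. The droplet model of Fisher \cite{Fi} predicts that it does not exist for short range interactions. This was proved by Isakov \cite{Is} for the Ising model at low temperature and was extended by Friedli and Pfister \cite{FP}. For dynamical systems, the leading singular term of the pressure has been related to the tail of a return time under asymptotic assumptions on that tail; see Prellberg and Slawny \cite{PrS}, Sarig \cite{Sa3}, Bruin, Terhesiu and Todd \cite{BTT}, and the recent preprint \cite{As}. These results do not decide the question for maps with critical points, whose tails can be very irregular and can decay faster than every power.

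We show that \emph{there is no metastable phase}: at a first-order transition the restriction of $P$ to $(0,t_+)$ never extends analytically through $t_+$. No assumption is made on the growth or the recurrence of the critical orbits. In fact, we determine the size of the derivatives of all orders. Let $d_j=\limsup_{t\uparrow t_+}|P^{(j)}(t)|$, and let $m_j$ be the $j$-th moment of the inducing time for the equilibrium measure of positive entropy at $t_+$. We construct an inducing scheme for which
$$
1+\max_{2\le j\le k}\Bigl(\frac{d_j}{j!}\Bigr)^{\frac1{j-1}}
\ \asymp\
1+\max_{2\le j\le k}\Bigl(\frac{m_j}{j!}\Bigr)^{\frac1{j-1}}
$$
uniformly in $k$, and we prove that both sides tend to infinity. For every other scheme the right-hand side is at least as large, up to a constant (Theorem~\ref{main}).

Thus the best tail that inducing can achieve, and with it a rate of mixing, can be read off from the pressure function, which involves no choice of a scheme. For the quadratic Fibonacci map the conclusion has the same form as Isakov's theorem: the pressure is $C^\infty$ up to $t=1$, and its Taylor series there has radius of convergence zero. We do not treat transitions at which $P$ is differentiable; see Remark~3.

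The proof has two parts. The first is symbolic and applies to any scheme whose number of branches grows at a rate smaller than the entropy of the equilibrium measure. For such a scheme, all the long branches that carry appreciable weight deviate from equilibrium in the same direction. A change of the temperature variable then makes all their Taylor coefficients positive, which allows us to argue as in Pringsheim's theorem on power series. The second part builds such a scheme for an arbitrary multimodal map. Schemes with few branches were obtained from the Hofbauer extension by Dobbs and Todd \cite{DT}. The lifting of measures of large entropy goes back to Keller \cite{Ke} and to Pesin, Senti and Zhang \cite{PSZ}. We use these ideas in a direct construction.


\section{Inducing Schemes}\label{schemes}


Let $f\colon I\to I$ be a smooth map with finitely many critical points. It is convenient to let the schemes of \cite{PS1} have several bases. Fix finitely many disjoint open intervals, called \emph{bases}, a countable family $S$ of disjoint open intervals, each contained in a base, and an \emph{inducing time} $\tau\colon S\to\mathbb{N}$. The \emph{induced map} is given by $F=f^{\tau(J)}$ on $J\in S$. We call $\{S,\tau\}$ an \emph{inducing scheme} if:
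\begin{enumerate}
\item[(H1)] $F$ maps each $J\in S$ diffeomorphically onto a base, and each base is mapped over every base by some iterate of $F$;
\item[(H2)] there are $C>0$ and $0<\theta<1$ such that every \emph{cylinder} $J_0\cap F^{-1}J_1\cap\dots\cap F^{-n}J_n$ has length at most $C\theta^n$.
\end{enumerate}
Let $\Sigma$ be the space of sequences $\omega=(J_0,J_1,\dots)$ with $J_{i+1}\subset F(J_i)$, and let $\sigma$ be the shift. Since there are finitely many bases, this Markov shift is finitely irreducible. The closures of the cylinders of $\omega$ shrink to a point $\iota(\omega)$. The coding map $\iota$ is injective off a countable set, and we use it to identify $F$ with $\sigma$.

If $\nu$ is a $\sigma$-invariant probability measure with $Q_\nu:=\int\tau\,d\nu<\infty$, then
$$
\pi(\nu):=\frac1{Q_\nu}\sum_{J\in S}\sum_{i=0}^{\tau(J)-1}(f^i\circ\iota)_*(\nu|J)
$$
is $f$-invariant. We say that $\pi(\nu)$ \emph{lifts} to the scheme. For a Borel function $\varphi\colon I\to\mathbb{R}\cup\{+\infty\}$ bounded below, put $\tilde\varphi=\sum_{i<\tau}\varphi\circ f^i\circ\iota$.

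\begin{proposition}[Abramov's and Kac's formulas, see \cite{Zw}, \cite{PS2}]\label{abramov}
If $Q_\nu<\infty$, then
$$
h_\nu(\sigma)=Q_\nu\,h_{\pi(\nu)}(f),\qquad
\int\tilde\varphi\,d\nu=Q_\nu\int\varphi\,d\pi(\nu).
$$
\end{proposition}

We consider potentials for which there is $A>0$ such that, after increasing $\theta$ if necessary,
\begin{enumerate}
\item[(P1)] (\emph{linear growth}): $|\tilde\varphi|\le A\tau$;
\item[(P2)] (\emph{local H\"older continuity}): $|\tilde\varphi(\omega)-\tilde\varphi(\omega')|\le A\theta^n$ whenever $\omega$ and $\omega'$ share their first $n\ge1$ symbols.
\end{enumerate}
The scheme has \emph{bounded distortion} if $\varphi=-\log|df|$ satisfies (P2). This potential then satisfies (P1) as well, because $|dF|$ is bounded away from zero and $|dF|\le(\sup|df|)^\tau$.

The \emph{pressure of the scheme} is
$$
s(t):=\sup\Bigl\{h_\mu(f)+t\int\varphi\,d\mu\ :\ \mu\text{ lifts}\Bigr\}.
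$$
It is finite and convex, and its slopes lie in $[-A,A]$.


\section{Equilibrium Measures for the Induced Map}\label{induced}


Give $\Sigma$ the metric $\theta^n$, where $n$ is the number of common initial symbols. Let $\|g\|$ be the sum of the supremum norm and the Lipschitz constant of $g$. Let $\|g\|_J$ be the same norm for the restriction of $g$ to the sequences starting with $J$. For $\Psi=t\tilde\varphi-u\tau$, denote by $P_G(\Psi)$ the Gurevich pressure and by
$$
Lg(\omega)=\sum_{\sigma\omega'=\omega}e^{\Psi(\omega')}g(\omega')
$$
the transfer operator.

\begin{proposition}[\cite{MU}, Chapter 2; see also \cite{Sa1}, \cite{Sa2}]\label{rpf}
Assume (P1) and (P2).
\begin{enumerate}
\item $P_G(\Psi)=\sup\{h_\nu(\sigma)+\int\Psi\,d\nu: Q_\nu<\infty\}$. This number is finite if and only if $\sum_J\sup_Je^\Psi<\infty$.
\item If it is finite, then $L$ is bounded on the space of bounded Lipschitz functions. Its spectral radius $e^{P_G(\Psi)}$ is a simple isolated eigenvalue, with an eigenfunction $g$ satisfying $\inf g>0$ and a probability eigenmeasure $\kappa$. Normalized by $\kappa(g)=1$, the measure $g\kappa$ is an ergodic invariant Gibbs measure.
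\item In that case, a measure $\nu$ with $Q_\nu<\infty$ attains the supremum in (1) if and only if $\nu=g\kappa$.
\end{enumerate}
\end{proposition}

Fix $t_*>0$. Let $b$ be the left derivative of $s$ at $t_*$, and put $h_*:=s(t_*)-bt_*$. This will be the entropy of the equilibrium measure at $t_*$. Our main hypothesis is
\begin{enumerate}
\item[(P3)] (\emph{small complexity}): there are $C>0$ and $\gamma<h_*$ such that $\operatorname{Card}\{J\in S:\tau(J)=n\}\le Ce^{\gamma n}$ for all $n$.
\end{enumerate}
Write $\Psi_t=t\tilde\varphi-s(t)\tau$ and $a_J(t)=\sup_Je^{\Psi_t}$. Let $L_t$, $g_t$, $\kappa_t$ and $\nu_t=g_t\kappa_t$ be the objects associated with $\Psi_t$. By Propositions \ref{abramov} and \ref{rpf},
\begin{equation}\label{sign}
P_G(\Psi_t)\le0,\qquad P_G(t\tilde\varphi-u\tau)>0\quad\text{for }u<s(t).
\end{equation}
In particular, $\sum_Ja_J(t_*)<\infty$.

Put $\xi=\tilde\varphi-b\tau$ and $\delta=(h_*-\gamma)/(3t_*)$. We call $J\in S$ \emph{heavy} if $\inf_J\xi\ge\delta\tau(J)$ and \emph{light} otherwise. Convexity gives $s(t)\ge h_*+bt$. Hence, for $0\le t\le t_*$,
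$$
\Psi_t\le t\xi-h_*\tau\qquad\text{and}\qquad\Psi_t\le\Psi_{t_*}-(t_*-t)\xi.
$$
On a light interval $\xi\le\delta\tau+A$. Therefore
\begin{align}
a_J(t)&\le e^{At_*}e^{-(\gamma+2\delta t_*)\tau(J)}&&\text{if $J$ is light},\label{light}\\
a_J(t)&\le a_J(t_*)\,e^{-\delta(t_*-t)\tau(J)}&&\text{if $J$ is heavy}.\label{heavy}
\end{align}
By (P3) and \eqref{light}, the sum of $a_J(t)e^{\delta t_*\tau(J)}$ over the light intervals is bounded uniformly in $t$.

\begin{proposition}\label{basic}
Assume (P1)--(P3).
\begin{enumerate}
\item The function $s$ is real analytic on $(0,t_*)$. On this interval the function $\xi_t:=\tilde\varphi-s'(t)\tau$ satisfies $\xi_t\ge\xi$ and $\int\xi_t\,d\nu_t=0$.
\item For $t\in[t_*/2,t_*]$ we have $P_G(\Psi_t)=0$. Moreover, $\|g_t\|$, the norm of the inverse of $1-L_t$ on $\ker\kappa_t$, the integral $\int\tau\,d\nu_t$ and the ratios $(\nu_t(J)/a_J(t))^{\pm1}$ are bounded uniformly in $t$ and $J$.
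\item The measure $\pi(\nu_{t_*})$ has entropy $h_*$. It is the only measure that lifts and attains $s(t_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<t<t_*$. By \eqref{light} and \eqref{heavy}, the weights $a_J(t)$ have an exponential moment in $\tau$. By (P1), the transfer operator of $t'\tilde\varphi-u\tau$ therefore depends holomorphically on $(t',u)$ near $(t,s(t))$. So the Gurevich pressure is analytic there, and by \eqref{sign} it vanishes at $(t,s(t))$. Its partial derivatives at this point are $\int\tilde\varphi\,d\nu_t$ and $-\int\tau\,d\nu_t\ne0$. The implicit function theorem and the inequality $s'(t)\le b$ give (1).

The bounds \eqref{light} and \eqref{heavy} provide a summable majorant for the $a_J(t)$. By dominated convergence, $L_t$ is continuous in norm on $[t_*/2,t_*]$. The spectral radius is upper semicontinuous, so \eqref{sign} gives $P_G(\Psi_{t_*})=0$. Since the eigenvalue $1$ is simple and isolated, $g_t$, $\kappa_t$ and the inverse of $1-L_t$ on $\ker\kappa_t$ vary continuously. This gives the required bounds on $g_t$ and on the inverse. Also, $\kappa_t(J)$ is comparable to $a_J(t)\kappa_t(F(J))$, and there are finitely many bases. Hence $\nu_t(J)\asymp a_J(t)$.

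In the identity $\int\xi_t\,d\nu_t=0$ the contribution of the light intervals is bounded, and $\xi_t\ge\delta\tau$ on the heavy ones. So $\int\tau\,d\nu_t$ is bounded for $t<t_*$, and by Fatou's lemma also for $t=t_*$. This proves (2).

Dominated convergence now yields $\int\xi\,d\nu_{t_*}=0$, that is, $\int\varphi\,d\pi(\nu_{t_*})=b$. Statement (3) follows from Propositions \ref{abramov} and \ref{rpf}.
\end{proof}


\section{Derivatives of the Pressure and Moments of the Inducing Time}\label{moments}


For a sequence $c=(c_j)_{j\ge2}$ with values in $[0,\infty]$ and for $k\ge2$, set
$$
N_k(c):=1+\max_{2\le j\le k}\Bigl(\frac{c_j}{j!}\Bigr)^{1/(j-1)}.
$$
Thus $c_j\le j!\,N_k(c)^{j-1}$ for $2\le j\le k$. Multiplying $c$ by a constant $C\ge1$ multiplies $N_k(c)$ by at most $C$. Define
$$
d_j:=\limsup_{t\uparrow t_*}|s^{(j)}(t)|,\qquad m_j:=\int\tau^j\,d\nu_{t_*}.
$$

\begin{theorem}\label{compare}
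Assume (P1)--(P3). There is $C>0$ such that
$$
C^{-1}N_k(m)\le N_k(d)\le C\,N_k(m)\qquad\text{for all }k\ge2.
$$
If $\sup_kN_k(d)<\infty$, then $s$ is real analytic in a two-sided neighborhood of $t_*$.
\end{theorem}

\begin{proof}
Fix $k$ and $t\in[t_*/2,t_*)$. We first prove the two inequalities for the sequences $d_j(t)=|s^{(j)}(t)|$ and $m_j(t)=\int\tau^j\,d\nu_t$, all of whose terms are finite. The constants $B$, $C$, $C_i$, $\varepsilon$ and $\varepsilon_i$ below depend on neither $k$ nor $t$.

\smallskip
\emph{Step 1: an estimate for jets.} We work with power series in $w$ modulo $w^{k+1}$, with coefficients in a Banach space, and use the norms
$$
\Bigl\|\sum_{j\le k}c_jw^j\Bigr\|_r=\sum_{j\le k}\|c_j\|\,r^j.
$$
These norms are submultiplicative. We write $\|\cdot\|_{J,r}$ when the coefficients are measured in $\|\cdot\|_J$. If $E$ has no constant term, then $e^E=\sum_{j\le k}E^j/j!$.

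Let $v(z)=s(t+z)-s(t)-s'(t)z=\sum_{j\ge2}v_jz^j$. Let $Z(w)$ be any real polynomial with $Z(0)=0$. Then
$$
\Psi_{t+Z}=\Psi_t+E,\qquad\text{where }E:=Z\xi_t-v(Z)\tau.
$$
Put $\Lambda(r):=\sum_Ja_J(t)\,\|e^E-1\|_{J,r}$. We claim that there is $\varepsilon_1>0$ such that
\begin{equation}\label{key}
\Bigl\|\int(e^E-1)\,d\nu_t\Bigr\|_r\le C\Lambda(r)^2\qquad\text{whenever }\Lambda(r)\le\varepsilon_1.
\end{equation}

Indeed, the operator $D=L_{t+Z}-L_t$ acts by $Dg=L_t((e^E-1)g)$, so $\|D\|_r\le C\Lambda(r)$. For small $w$ the operator $L_{t+Z}$ has a fixed vector $g_t+g$, where $g$ is analytic in $w$, vanishes at $w=0$ and satisfies $\kappa_t(g)=0$. The fixed point equation reads
$$
(1-L_t)g=D(g_t+g).
$$
By Proposition~\ref{basic}(2), $\|g\|_r\le C\Lambda(r)(1+\|g\|_r)$. Hence $\|g\|_r\le C\Lambda(r)$ when $\Lambda(r)$ is small. Applying $\kappa_t$ to the equation gives
$$
\int(e^E-1)\,d\nu_t=\kappa_t(Dg_t)=-\kappa_t(Dg),
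$$
and \eqref{key} follows.

\smallskip
\emph{Step 2: the moments bound the derivatives.} Let $N=N_k(m(t))$ and $Z=w$. Suppose that $r\le\varepsilon/N$ and $\|v\|_r\le r$. By (P1) and (P2), $\|E\|_{J,r}\le B\tau(J)r$. If $B\varepsilon\le1/2$, then
$$
\sum_J\nu_t(J)\,\|e^E-1-E\|_{J,r}\le\sum_{j=2}^k\frac{m_j(t)(Br)^j}{j!}\le2B^2Nr^2.
$$
As $\int\tau\,d\nu_t$ is bounded, it follows that $\Lambda(r)\le Cr$. Since $\int\xi_t\,d\nu_t=0$, we have $\int E\,d\nu_t=-v\int\tau\,d\nu_t$, and $\int\tau\,d\nu_t\ge1$. For small $\varepsilon$, the estimate \eqref{key} therefore gives
$$
\|v\|_r\le CNr^2\le r/2.
$$
The function $\|v\|_r/r$ is continuous in $r$ and tends to $0$ with $r$. By what we have just shown, it omits the values in $(1/2,1]$ on $(0,\varepsilon/N]$. Hence $\|v\|_r\le r$ for $r=\varepsilon/N$. This gives $|v_j|\le(N/\varepsilon)^{j-1}$ for $j\le k$, that is, $N_k(d(t))\le CN$.

\smallskip
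\emph{Step 3: the derivatives bound the moments.} Now let $N=N_k(d(t))$, so that $|v_j|\le N^{j-1}$ for $j\le k$. Put $v^+(z)=\sum_{j=2}^k|v_j|z^j$, and define $Z$ by
$$
Z=w+\delta^{-1}v^+(Z)\pmod{w^{k+1}},\qquad Z(0)=0.
$$
This equation determines the coefficients of $Z$ recursively, and they are non-negative. Let $r\le\varepsilon/N$ with $\varepsilon$ small. If $\|Z\|_r\le2r$, then $\|v^+(Z)\|_r\le8Nr^2\le\delta r/2$, and so $\|Z\|_r\le3r/2$. By continuity in $r$, these bounds hold for all $r\le\varepsilon/N$.

For a heavy interval $J$ let $c_J=\inf_J\xi_t$, so that $c_J\ge\delta\tau(J)$. Consider the scalar series $E_J=c_JZ-\tau(J)v(Z)$. The reason for our choice of $Z$ is that
$$
E_J-\delta\tau(J)w=\bigl(c_J-\delta\tau(J)\bigr)Z+\tau(J)\bigl(v^+(Z)-v(Z)\bigr)
$$
has non-negative coefficients. Consequently, each coefficient of $e^{E_J}-1$ is at least the corresponding coefficient of $e^{\delta\tau(J)w}-1$. There is then no cancellation in the sum
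$$
H:=\sum_{J\text{ heavy}}\nu_t(J)\bigl(e^{E_J}-1\bigr).
$$
That is, $\|H\|_r=\sum_{J\text{ heavy}}\nu_t(J)\|e^{E_J}-1\|_r$, and
\begin{equation}\label{lower}
\|H\|_r\ge\frac{(\delta r)^j}{j!}\sum_{J\text{ heavy}}\nu_t(J)\tau(J)^j\qquad(1\le j\le k).
\end{equation}

On a heavy interval $e^E=e^{E_J}e^{(\xi_t-c_J)Z}$, and $\|\xi_t-c_J\|_J\le2A$. Hence
$$
\|e^E-e^{E_J}\|_{J,r}\le Cr\bigl(1+\|e^{E_J}-1\|_r\bigr).
$$
On a light interval $\|E\|_{J,r}\le B\tau(J)r$, so by \eqref{light} the light intervals contribute at most $Cr$ to $\Lambda(r)$. Altogether,
$$
\Lambda(r)\le C(\|H\|_r+r),\qquad
\Bigl\|\int(e^E-1)\,d\nu_t-H\Bigr\|_r\le Cr(1+\|H\|_r).
$$
Combining this with \eqref{key}, we find $\varepsilon_2>0$ such that $\|H\|_r+r\le\varepsilon_2$ implies
$$
\|H\|_r\le Cr(1+\|H\|_r)+C(\|H\|_r+r)^2.
$$
If $\varepsilon_2$ is small enough, this forces $\|H\|_r\le C_1r$. Choose $\varepsilon$ with $(C_1+1)\varepsilon<\varepsilon_2$. As $\|H\|_r$ is continuous in $r$ and vanishes at $r=0$, we get $\|H\|_r\le C_1r$ for all $r\le\varepsilon/N$.

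Take $r=\varepsilon/N$ in \eqref{lower}. The heavy intervals contribute at most $j!\,(CN)^{j-1}$ to $m_j(t)$ for $2\le j\le k$. By \eqref{light}, the light ones contribute at most $j!\,C^j$. Thus $N_k(m(t))\le CN$.

\smallskip
\emph{Step 4: passage to the limit.} By \eqref{light} and \eqref{heavy}, the sum $\sum_Ja_J(t)\tau(J)^j$ converges in $[0,\infty]$, as $t\uparrow t_*$, to its value at $t_*$. Also, $\limsup_{t\uparrow t_*}N_k(d(t))=N_k(d)$. Since $\nu_t(J)\asymp a_J(t)$, the inequalities of the theorem follow.

If $N_k(d)$ is bounded, then $m_j\le j!\,C^{j-1}$ for all $j\ge2$, so $\tau$ has an exponential moment for $\nu_{t_*}$. Then $P_G(t\tilde\varphi-u\tau)$ is analytic near $(t_*,s(t_*))$, and its zero set there is the graph of an analytic function of $t$. By \eqref{sign}, this function is $s$.
\end{proof}

To compare different schemes we need to know that further inducing does not increase $N_k$ by more than a constant factor. For a cylinder $Y$ let $\tau_Y=\sum_{i<n}\tau\circ\sigma^i$, where $n\ge1$ is the first time at which the $\sigma$-orbit enters $Y$.

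\begin{lemma}\label{return}
Let $\nu$ be an invariant Gibbs measure on $\Sigma$ with $Q_\nu<\infty$, and let $Y$ be a cylinder. Put $m_j=\int\tau^j\,d\nu$ and $m^Y_j=\int\tau_Y^j\,d\nu$. Then $N_k(m^Y)\le CN_k(m)$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Choose $\ell$ such that, from every base, some admissible word of length $\ell$ contains the word of $Y$. Cut sequences into consecutive blocks of length $\ell$, numbered from $0$. By the Gibbs property there are $c,K>0$ with the following property. Conditionally on the earlier blocks, a block contains the word of $Y$ with probability at least $c$, and its distribution is at most $K$ times the unconditional one. Let $X_i$ be the sum of $\tau$ over the $i$-th block, and let $R\ge1$ be the first index of a block containing the word. Then $\tau_Y\le X_0+\dots+X_R$.

We may assume that $N=N_k(m)$ is finite. Let $r=\varepsilon/N$ and $e(x)=\sum_{j\le k}(rx)^j/j!$. On $[0,\infty)$ the function $e$ is increasing and convex, and $e(x+y)\le e(x)e(y)$. For small $\varepsilon$,
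$$
\int(e(X_0)-1)\,d\nu\le\int(e(\ell\tau)-1)\,d\nu\le C_0r,\qquad KC_0r\le c/2.
$$
We have
$$
e(\tau_Y)-1\le\sum_{i\ge0}\mathbf 1_{\{R\ge i\}}\,(e(X_i)-1)\prod_{l<i}e(X_l).
$$
By successive conditioning, the term with index $i\ge1$ has integral at most $KC_0r(1+C_0r)(1-c/2)^{i-1}$. Hence $\int(e(\tau_Y)-1)\,d\nu\le Cr$, which gives $m_j^Y\le Cj!\,r^{1-j}$ for $j\le k$.
\end{proof}

{\bf Remark 1.} Irreducibility alone does not exclude metastability. The power series
$$
\tfrac25\Bigl[1-\tfrac52y+\tfrac{15}8y^2-(1-y)^{5/2}\Bigr]
+\tfrac25\Bigl[(1-yz)^{5/4}-1+\tfrac54yz\Bigr]+\tfrac12z+\tfrac14yz
$$
has non-negative coefficients, and it equals $1$ when $y+z=2$ and $0<y\le1$. Form a full shift with one symbol for each monomial $\alpha y^iz^j$ that occurs. Give this symbol the inducing time $i+j$ and the weight $\alpha e^{x(i-j)}$. Substituting $y=e^{x-u}$ and $z=e^{-x-u}$, one finds that the pressure of this line of potentials is $\log\cosh x$ for $x\le0$ and $x$ for $x\ge0$. So there is a first-order transition through which both phases continue analytically. Here the long branches $(yz)^n$, which do not deviate from equilibrium, cancel the singularity produced by the branches $y^n$. Condition (P3) prevents this.


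\section{Phase Transitions For Multimodal Maps}\label{multimodal}


In this section $f\colon I\to I$ is a $C^\infty$ map with finitely many critical points, all of them non-flat, and with non-positive Schwarzian derivative. We assume that $f$ is \emph{topologically exact}: every open interval is mapped onto $I$ by some iterate. A non-renormalizable quadratic map whose cycles are all repelling, restricted to its core, is an example. The Schwarzian derivative enters only through the Koebe principle (see \cite{MS}).

We take $\varphi=-\log|df|$. Let $\chi(\mu)=\int\log|df|\,d\mu$, and let $\chi_{\inf}$ be the infimum of $\chi(\mu)$ over all invariant probability measures. By the Main Theorem of Rivera-Letelier \cite{RL}, \emph{$\chi_{\inf}$ equals the infimum of the Lyapunov exponents of the hyperbolic repelling periodic orbits}. In particular, $\chi_{\inf}\ge0$.

The function $P(t)+t\chi_{\inf}$ is non-negative, non-increasing and positive at $t=0$. The freezing point $t_+$ is its first zero. We say that $f$ has a \emph{first-order transition} if $t_+<\infty$ and the left derivative $-\lambda$ of $P$ at $t_+$ satisfies $\lambda>\chi_{\inf}$. In this case we put $d_j=\limsup_{t\uparrow t_+}|P^{(j)}(t)|$. Given a scheme and a measure $\nu$ on $\Sigma$, we write $m_j=\int\tau^j\,d\nu$.

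\begin{theorem}\label{main}
Suppose that $f$ has a first-order transition. Then $P$ is real analytic on $(0,t_+)$, the potential $\varphi_{t_+}$ has a unique ergodic equilibrium measure $\mu_+$ of positive entropy, and the following statements hold.
\begin{enumerate}
\item $N_k(d)\to\infty$ as $k\to\infty$. Thus either some derivative of $P$ is unbounded as $t\uparrow t_+$, or the left Taylor series of $P$ at $t_+$ has radius of convergence zero. In particular, $P|(0,t_+)$ has no analytic continuation through $t_+$.
\item There are an inducing scheme with one base and bounded distortion, a measure $\nu$ with $\pi(\nu)=\mu_+$, and $C>0$ such that
$$
C^{-1}N_k(m)\le N_k(d)\le C\,N_k(m)\qquad\text{for all }k\ge2.
$$
\item For every inducing scheme with bounded distortion and every $\nu$ with $\pi(\nu)=\mu_+$, there is $C>0$ such that $N_k(d)\le CN_k(m)$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

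The analyticity on $(0,t_+)$ and the existence and uniqueness of $\mu_+$ are essentially known (see \cite{IT}, \cite{PRL}, \cite{DT}), and we recover them along the way. The new statements are (1)--(3).

We begin by constructing a scheme of small complexity. Fix $0<\gamma<h_{\mathrm{top}}(f)$. Let $\mathcal C$ be the critical set and $p=\operatorname{Card}\mathcal C$. Exactness has the following consequences. No critical point is periodic. Periodic points are dense. The lengths of the intervals on which $f^n$ is injective tend to zero uniformly in $n$, so the partition of $I$ by $\mathcal C$ is generating. Finally, for every $\rho>0$ the images of the intervals of length at least $\rho$ have lengths bounded away from zero.

Let $M$ be a large integer, to be chosen in terms of $\gamma$ and $p$. Choose $\rho>0$ so that two visits of an orbit to the $2\rho$-neighborhood of the same critical point are at least $M$ steps apart. Choose $\eta>0$ so that $|f^n(T)|>2\eta$ for all $n\ge0$ and all intervals $T$ with $|T|\ge\rho$. Let $\mathcal A$ be a finite union of periodic orbits such that the components $I_0,\dots,I_{q+1}$ of $I\setminus\mathcal A$, listed from left to right, are shorter than $\eta$. For $1\le j\le q$, let $\hat I_j$ be the interior of the convex hull of $I_{j-1}\cup I_{j+1}$.

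We call $n\ge1$ a \emph{good time} for $x$ if $f^n(x)\in I_j$ for some $1\le j\le q$, and $f^n$ maps an open interval $\hat J\ni x$ diffeomorphically onto $\hat I_j$. We then write $J\subset\hat J$ for the preimage of $I_j$. Since $f(\mathcal A)\subset\mathcal A$, we have $\hat J\cap\mathcal A\subset\partial J$. Hence, if $x\in I_i$ with $1\le i\le q$, then $J\subset I_i$ and $\hat J\subset\hat I_i$. It follows that:
\begin{enumerate}
\item[(G1)] if $n$ is good for $x$ and $0\le l<n$, then $n-l$ is good for $f^l(x)$;
\item[(G2)] if $l$ is good for $x$ and $n$ is good for $f^l(x)$, then $l+n$ is good for $x$.
\end{enumerate}
The intervals $J$ are nested or disjoint. Indeed, the endpoints of an interval with time $l$ are mapped into $\mathcal A$ by $f^l$, so they cannot lie in an interval with time $n\ge l$. Let $S_0$ be the family of the intervals $J\subset I_1\cup\dots\cup I_q$ that correspond to first good times, and let $\tau(J)$ be that time. These intervals are pairwise disjoint.

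By the \emph{itinerary} of a point we mean the sequence of components of $I\setminus\mathcal C$ that its orbit visits. We disregard the countably many points whose orbits meet $\mathcal A\cup\mathcal C\cup\partial I$.

\begin{lemma}\label{count}
If $M$ is large, the points with no good time smaller than $n$ have at most $Ce^{\gamma n}$ itineraries of length $n$. Consequently,
$$
\operatorname{Card}\{J\in S_0:\tau(J)=n\}\le qCe^{\gamma n}.
$$
\end{lemma}

\begin{proof}
Let $x$ be such a point, $x_i=f^i(x)$ and $1\le k<n$. Let $T$ be the maximal open interval around $x$ on which $f^k$ is a diffeomorphism. Since $k$ is not good, $T$ has an endpoint $y$ with $|f^k[x,y]|\le2\eta$. By the choice of $\eta$, we have $|x_i-f^i(y)|<\rho$ for all $i\le k$. Moreover, either $y\in\partial I$ or $f^j(y)\in\mathcal C$ for some $j<k$.

Apply this with $k=n-1$, then with $k=j-1$, and so on. If $k=0$ is reached, use a point of $\mathcal A$ near $x$. This splits $\{0,\dots,n-1\}$ into blocks. On each block the orbit of $x$ stays within $\rho$ of the orbit of a point of $\mathcal C\cup\partial I\cup\mathcal A$, and this point is critical except possibly for the first block.

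The orbit of $x$ comes within $2\rho$ of $\mathcal C$ at most $D=p(n/M+1)$ times. So there are at most $D$ blocks after the first. The blocks and their initial points determine the itinerary of $x$ except at those times when the shadowing orbit is within $\rho$ of $\mathcal C$, and there are at most $D$ such times. The number of itineraries is therefore at most
$$
C\,\bigl(p(p+1)\bigr)^D\sum_{l\le D}\binom nl.
$$
The exponential growth rate of this expression tends to $0$ as $M\to\infty$. For the last assertion, note that each itinerary of length $n$ accounts for at most $q$ intervals $J\in S_0$ with $\tau(J)=n$.
\end{proof}

For an invariant measure $\mu$, let $\hat\mu$ be its natural extension, a measure on the two-sided orbits $(x_i)_{i\in\mathbb Z}$. Let $G_l$ be the set of orbits for which $l$ is a good time of $x_{-l}$. By (G1) these sets decrease with $l$. Put $G=\bigcap_lG_l$.

\begin{lemma}\label{lift}
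Let $\mu$ be ergodic with $h_\mu(f)>\gamma$. Then $\hat\mu(G)>0$, and the first return time to $G$ is the first good time of $x_0$. Hence $\mu=\pi(\nu)$, where $\nu$ is the distribution of $x_0$ under $\hat\mu$ conditioned on $G$.
\end{lemma}

\begin{proof}
Suppose that $\hat\mu(G)=0$. Given $\varepsilon>0$, choose $l$ with $\hat\mu(G_l)<\varepsilon$. By (G1), every good time $n\ge l$ of $x_0$ is the time of a visit to $G_l$. So for almost every orbit and all large $n$, the point $x_0$ has at most $2\varepsilon n$ good times below $n$. By (G2), Lemma~\ref{count} applies to each of the pieces into which these times cut the orbit. The itinerary of length $n$ therefore belongs to a fixed set of at most
$$
e^{\gamma n}\sum_{i\le2\varepsilon n}\binom ni C^{i+1}
$$
words. Letting $\varepsilon\to0$, the Shannon--McMillan--Breiman theorem gives $h_\mu(f)\le\gamma$, a contradiction.

By (G1) and (G2), an orbit in $G$ is again in $G$ at time $n\ge1$ if and only if $n$ is good for $x_0$. The last assertion is Kac's formula.
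\end{proof}

Call $I_j$ \emph{essential} if it is charged by one of the measures $\nu$ of Lemma~\ref{lift}.

\begin{lemma}\label{reach}
Let $I_j$ be essential and let $U\subset I$ be an open interval. There is $n$ such that each of $f^n$ and $f^{n+1}$ maps some subinterval of $U$ diffeomorphically onto $\hat I_j$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure that makes $I_j$ essential. It has no atoms. Almost every $y$ has infinitely many good times ending in $I_j$, and the corresponding intervals $\hat J$ shrink to $y$. Choose $l$ with $f^l(U)=I$, and take such a point $y$ that is not a critical value of $f^l$ or of $f^{l+1}$. A sufficiently small $\hat J$ then has diffeomorphic preimages in $U$ under both $f^l$ and $f^{l+1}$.
\end{proof}

By (G1), an iterate corresponding to a good time is a composition of branches in $S_0$. So Lemma~\ref{reach} shows that every $I_i$, $1\le i\le q$, leads to every essential interval under the induced map. Take as bases all the $I_i$ that can be reached from an essential interval, and let $S$ consist of the elements of $S_0$ contained in them. Then (H1) holds.

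Every branch of $F^n$ extends diffeomorphically onto some $\hat I_j$. By the Koebe principle, $\log|dF^n|$ is a Lipschitz function of $F^n(x)$ on each branch, with a uniform constant. Since the lengths of the cylinders tend to zero uniformly, some iterate of $F$ is uniformly expanding. This gives (H2) and bounded distortion. By Lemma~\ref{lift}, every ergodic measure of entropy greater than $\gamma$ lifts to $\{S,\tau\}$.

The next lemma shows that this scheme detects the phases on both sides of the transition. Put $h_+=P(t_+)+\lambda t_+=(\lambda-\chi_{\inf})t_+$. Then $0<h_+\le P(0)=h_{\mathrm{top}}(f)$.

\begin{lemma}\label{equal}
If $f$ has a first-order transition and $\gamma<h_+$, then $s(t)=P(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Clearly $s\le P$. Let $0<t<t_+$, and let $\mu$ be ergodic with $h_\mu(f)-t\chi(\mu)\ge P(t)-\varepsilon$. We have
$$
P(t)\ge P(t_+)+\lambda(t_+-t),\qquad h_\mu(f)-t_+\chi(\mu)\le P(t_+).
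$$
These inequalities give $\chi(\mu)\ge\lambda-\varepsilon/(t_+-t)$, and then
$$
h_\mu(f)\ge h_+-\frac{\varepsilon t_+}{t_+-t}.
$$
For small $\varepsilon$ this exceeds $\gamma$, so $\mu$ lifts. Hence $s(t)=P(t)$.

For $t\ge t_+$ we must show that $s(t)\ge-t\chi_{\inf}$. Let $z$ be a hyperbolic repelling periodic point with Lyapunov exponent $\chi(z)$, and let $l$ be twice its period. Let $\psi$ be the local inverse of $f^l$ fixing $z$, defined on a small one-sided neighborhood of $z$ in $I$. Fix an essential $I_j$. By Lemma~\ref{reach}, this neighborhood contains an interval $K$, at a positive distance from $z$, that some $f^{n_1}$ maps diffeomorphically onto $\hat I_j$. Choose $n_2$ with $f^{n_2}(I_j)=I$.

The intervals $\psi^n(K)$ converge to $z$ and do not contain it. For large $n$ they therefore miss both the critical values of $f^{n_2}$ and the set $f^{n_2}(\partial I_j)$. So they have diffeomorphic preimages in $I_j$ under $f^{n_2}$. We obtain a branch of an iterate of $F$ from $I_j$ onto $I_j$, with total time $n_2+ln+n_1$ and derivative at most $Ce^{ln\chi(z)}$ in absolute value. The corresponding periodic orbit lifts, and its exponent is at most $\chi(z)+o(1)$ as $n\to\infty$. Hence $s(t)\ge-t\chi(z)$. Taking the infimum over $z$ and using the theorem of \cite{RL} quoted above completes the proof.
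\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma<h_+$ and the scheme $\{S,\tau\}$ just constructed. By Lemmas \ref{count} and \ref{equal}, Conditions (P1)--(P3) hold with $t_*=t_+$ and $h_*=h_+$. By Proposition~\ref{basic}, $P$ is analytic on $(0,t_+)$, and $\mu_+:=\pi(\nu_{t_+})$ is an ergodic equilibrium measure of entropy $h_+$. Any other ergodic equilibrium measure of positive entropy would lift, together with $\mu_+$, to the scheme built for a smaller $\gamma$. This would contradict Proposition~\ref{basic}(3).

Let $m^0$ denote the sequence of moments of $\tau$ for $\nu_{t_+}$. Theorem~\ref{compare} gives
\begin{equation}\label{multi}
N_k(d)\asymp N_k(m^0).
\end{equation}
The function $s=P$ has a corner at $t_+$, so the same theorem shows that the non-decreasing sequence $N_k(d)$ is unbounded. This proves (1).

We turn to (3). Let $\{S',\tau'\}$ be a scheme with bounded distortion, and let $\pi(\nu')=\mu_+$. Since $\mu_+$ is an equilibrium measure, Propositions \ref{abramov} and \ref{rpf} show that $\nu'$ is an ergodic Gibbs measure. It is absolutely continuous with respect to $\mu_+$. So a $\nu'$-typical point $y$ has infinitely many good times, and one of them, say $n$, has $\hat J$ contained in the base of $S'$ containing $y$. Choose a cylinder $Y$ of $S'$ with $y\in Y\subset J$.

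Let $(\Omega,T,\mathbb P)$ be the tower of height $\tau'$ over the natural extension of $\nu'$. It is invertible and ergodic, and it factors onto the natural extension of $\mu_+$. Let $\tilde G\subset\Omega$ be the preimage of $G$. Let $\tilde Y$ be the set of points on the ground floor whose future begins with the word of $Y$. Along the past of such a point, the whole base containing $Y$ pulls back diffeomorphically, and hence so does $\hat J$. Therefore $T^n(\tilde Y)\subset\tilde G$.

It follows that the return time to $T^n(\tilde Y)$ is a sum of consecutive return times to $\tilde G$. The function $x\mapsto x^j$ is superadditive, so Kac's formula and Lemma~\ref{lift} give
$$
\mathbb P(\tilde G)\,m_j^0\le\frac1{Q_{\nu'}}\int_Y(\tau'_Y)^j\,d\nu'.
$$
Here we used that the measure given by Lemma~\ref{lift} for $\mu_+$ is $\nu_{t_+}$, by Proposition~\ref{rpf}(3). Statement (3) now follows from Lemma~\ref{return} and \eqref{multi}.

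For (2), take the first return of $F$ to an essential base $I_j$. This is a scheme with one base and bounded distortion, and $\mu_+$ lifts to the normalized restriction of $\nu_{t_+}$ to $I_j$. Its inducing time is at most $\tau_Y$ for any cylinder $Y\subset I_j$. Lemma~\ref{return} and \eqref{multi} give the first inequality in (2), and (3) gives the second.
\end{proof}

In the next statement, a scheme means an inducing scheme with bounded distortion, together with a measure $\nu$ such that $\pi(\nu)=\mu_+$.

\begin{corollary}\label{tails}
Suppose that $f$ has a first-order transition.
\begin{enumerate}
\item For $k\ge2$, the derivative $P^{(k)}$ is bounded as $t\uparrow t_+$ if and only if some scheme has $\int\tau^k\,d\nu<\infty$. In this case the correlations of $\mu_+$ for H\"older observables are $O(n^{1-k})$.
\item For $a>1$, the Gevrey bound $d_j\le C^j(j!)^a$, $j\ge2$, holds for some $C$ if and only if some scheme has $\nu(\tau>n)=O(e^{-cn^{1/a}})$ for some $c>0$.
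\item No scheme has an exponential tail.
\end{enumerate}
\end{corollary}

\begin{proof}
The $k$-th moment is finite exactly when $N_k(m)<\infty$. For $a\ge1$, the tail bound in (2) is equivalent to $m_j\le C^j(j!)^a$, that is, to $N_k(m)=O(k^{a-1})$. So the two equivalences and (3) follow from Theorem~\ref{main}.

For the correlations, use the scheme of Theorem~\ref{main}(2). Its inducing times have greatest common divisor $1$ by Lemma~\ref{reach}. By the Koebe principle, H\"older functions on $I$ lift to H\"older functions on the tower. Young's theorem \cite{Yo} states that the correlations are then $O(n^{-\alpha})$ whenever $\sum_{l>n}\nu(\tau>l)=O(n^{-\alpha})$. This holds with $\alpha=k-1$.
\end{proof}

\begin{corollary}\label{acip}
Suppose that $f$ has an absolutely continuous invariant probability measure of positive entropy. Then $P|(0,1)$ extends analytically through $t=1$ if and only if $\chi_{\inf}>0$. If $\chi_{\inf}=0$ and $|df^n(f(c))|\to\infty$ for every critical point $c$, and all periodic points are hyperbolic repelling, then $P$ is $C^\infty$ on $(0,1]$ and its left Taylor series at $1$ has radius of convergence zero.
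\end{corollary}

\begin{proof}
The absolutely continuous measure $\mu$ satisfies $h_\mu(f)=\chi(\mu)>0$ (see \cite{Le}), and $P(1)=0$ by Ruelle's inequality. If $\chi_{\inf}>0$, then $t_+>1$ and $P$ is analytic on $(0,t_+)$ by \cite[Theorem~A]{PRL}. If $\chi_{\inf}=0$, then the bound $P(t)\ge(1-t)\chi(\mu)$ shows that $t_+=1$ and that the transition is of first order. So Theorem~\ref{main} applies, with $\mu_+=\mu$.

Under the additional hypotheses, Rivera-Letelier and Shen \cite{RS} construct an inducing scheme of full Lebesgue measure, with bounded distortion, whose tail decays faster than every power of $n$. By Corollary~\ref{tails} all the $d_j$ are finite, and Theorem~\ref{main}(1) gives the divergence.
\end{proof}

{\bf Remark 2.} For unimodal maps, an absolutely continuous invariant probability measure always has positive entropy (see \cite{MS}), and $\chi_{\inf}>0$ is equivalent to the Collet--Eckmann condition (see \cite{NS}, \cite{RL}). The quadratic Fibonacci map fails this condition, while the derivatives along its critical orbit tend to infinity \cite{LM}. So the last assertion of Corollary~\ref{acip} applies to it. Theorem~\ref{main} also covers the low-temperature transition of \cite{CRL}.

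{\bf Remark 3.} The restriction to positive $t$ is necessary. The pressure of the Chebyshev polynomial $x^2-2$ is $\max\{(1-t)\log2,\,-t\log4\}$, and both pieces continue analytically through the corner at $t=-1$. If $P$ is differentiable at a finite freezing point, then $h_+=0$ and (P3) cannot hold. We do not know whether an analytic continuation is possible in that case.

\end{document}
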